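\documentclass[aps,pre,onecolumn,notitlepage,amsmath]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact corrections to the Debye law in amorphous solids with power-law correlated elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading correction to the Debye density of states (DOS) of a three-dimensional elastic medium whose moduli have correlations decaying as $r^{-\alpha}$. The moduli are bounded, uniformly positive functions of a Gaussian field, with arbitrary contrast and local anisotropy. No Born or effective-medium approximation is made. We prove that the excess DOS, averaged over any smooth frequency window of fixed relative width, is asymptotically $A\omega^{2+\alpha}$ for $\alpha<2$, $A\omega^4\ln(1/\omega)$ for $\alpha=2$, and $A\omega^4$ for $\alpha>2$. The amplitude $A$ is obtained exactly in each case. For isotropic solids with $\alpha\le2$ it is a closed expression in static elastic properties. The logarithm therefore belongs to $r^{-2}$ correlations. It is absent from the leading excess DOS for $r^{-3}$ correlations, where self-consistent theory had associated it with the logarithmic enhancement of Rayleigh scattering. The corresponding laws for the specific heat are also derived.
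\end{abstract}

\maketitle

\section{Introduction}

Glasses have more low-frequency vibrational modes than the Debye law $D(\omega)=A_D\omega^2$ predicts. The excess grows with frequency up to the boson peak, and it appears in the specific heat as a departure from the $T^3$ law.

Heterogeneous elasticity theory (HET) attributes this excess to spatial fluctuations of the elastic constants, treated in the self-consistent Born approximation \cite{Schirmacher2006,Schirmacher2007,Schirmacher2008}. For short-ranged disorder it gives an excess DOS $\sim\omega^4$ that is proportional to the Rayleigh attenuation of sound. This relation is still used to analyze experiments \cite{Festi2026}. Recent simulations and scaling arguments instead divide the $\omega^4$ term between phonon dispersion and non-phononic modes \cite{Lerner2026}.

Waves in media with power-law correlations were studied by John and Stephen \cite{John1983}. Interest in them was renewed when an attenuation $\sim-k^{d+1}\ln k$ was reported in $d$-dimensional glasses and ascribed to $r^{-d}$ elastic correlations \cite{Gelin2016}. Whether HET explains that observation has been debated \cite{Caroli2019,Cui2020a}. Cui and Zaccone \cite{Cui2020} carried the theory over to the DOS. For $r^{-3}$ correlations in 3D they replaced the disorder spectrum in the self-consistent equation by a logarithm of the frequency. Their numerical solution shows an $\omega^4$ excess at the lowest frequencies, followed by a trend $-\omega^2\ln\omega$ in the reduced excess DOS near the boson peak. They related the logarithm to the proportionality between excess DOS and attenuation.

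Approximation-free results come from stochastic homogenization. They concern the leading behavior of the integrated DOS \cite{Najar2004}, the averaged static Green's function \cite{Duerinckx2023,Bhagwati2026}, and the spreading of low-frequency eigenstates \cite{DG2023}. The closest to the present work are Refs.~\cite{GNO2020,GNO2021,DFG2022}, on static fields in media with power-law correlations. They show that the growth of the nonaffine displacement changes character at $\alpha=2$. For scalar equations they also identify the large-scale fluctuations of the polarization field. To our knowledge, the first correction to the Debye law has not been determined for these media without a closure approximation.

Here we determine it for every decay exponent and at any finite contrast:
\begin{equation}
D(\omega)-A_D\omega^2\simeq A\times
\begin{cases}
\omega^{2+\alpha}, & 0<\alpha<2,\\
\omega^4\ln(1/\omega), & \alpha=2,\\
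\omega^4, & \alpha>2.
\end{cases}
\label{eq:summary}
\end{equation}
Section~\ref{sec:long} explains the three regimes on a simple example. Section~\ref{sec:gen} gives the precise statement and the amplitudes. The proofs are in the appendices.

\section{Theory for longitudinal excitations}
\label{sec:long}

We set the mass density to one and denote disorder averages by a bar. Consider first an isotropic solid with uniform shear modulus $G$ and a fluctuating Lam\'e constant $\lambda(r)$. Transverse waves are not scattered. For longitudinal waves, the field $\phi=(\lambda+2G)\nabla\cdot u$ obeys
\begin{equation}
-\nabla^2\phi=\omega^2s(r)\phi,\qquad s=\frac1{\lambda+2G}.
\end{equation}
The macroscopic sound velocity is exactly $c_L=\bar s^{\,-1/2}$ \cite{Hill1963}.

Let $B_s(r)$ be the covariance of $s$, taken to be radial, and put $k=\omega/c_L$. The number of modes per unit volume below $\omega$ is $-\pi^{-1}\mathrm{Im}\ln\det(-\nabla^2-\omega^2s-i0)$ divided by the volume. Expand it to second order in $s-\bar s$, with the propagator $e^{ikr}/4\pi r$. The excess number of modes, and the inverse mean free path at the same order, are
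\begin{equation}
\Delta N(\omega)=\frac{\omega^4}{8\pi^2}\int_0^\infty B_s(r)\sin(2kr)\,dr,\qquad
\frac1\ell=\frac{\omega^4}{k^2}\int_0^\infty B_s(r)\sin^2(kr)\,dr .
\label{eq:born}
\end{equation}

At small $k$ these expressions probe different moments of the covariance. The attenuation involves $\int r^2B_s\,dr$, which diverges logarithmically at $\alpha=3$. The DOS involves $\int rB_s\,dr$, which converges at $\alpha=3$ and becomes logarithmic at $\alpha=2$. For $\alpha<2$, distances of the order of the wavelength dominate and $\Delta N\propto\omega^{3+\alpha}$.

This perturbative calculation is only an illustration and is not used in the proofs. We now show that the same three regimes hold at arbitrary contrast, with all polarizations coupled.

\section{General theory for amorphous solids in 3D}
\label{sec:gen}

\subsection{Model}

Let $g=(g_a)$ be a centered stationary Gaussian field with finitely many components. Its covariance matrix $B(r)=B(-r)$ is H\"older continuous. We assume that $B$ and its Fourier transform satisfy
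\begin{equation}
|B(r)|\lesssim(1+|r|)^{-\alpha},\qquad |\tilde B(q)|\lesssim1+|q|^{\alpha-3},\qquad 0<\alpha<3,
\label{eq:hyp}
\end{equation}
where $\lesssim$ means inequality up to a constant. If $\alpha\le2$, we also assume
\begin{equation}
\tilde B_{ab}(q)=|q|^{\alpha-3}\,[\,b_{ab}(\hat q)+o(1)\,]\qquad(q\to0),
\label{eq:tail}
\end{equation}
with $b$ continuous on the unit sphere. Faster decay is included in the case $2<\alpha<3$, because Eq.~\eqref{eq:hyp} is only an upper bound. In particular, this case contains the covariance $(r^2+\xi^2)^{-3/2}$ of Ref.~\cite{Cui2020}, whose transform is $4\pi K_0(q\xi)$. It also contains $r^{-3}$ tails with a smooth angular factor.

The elastic tensor is $C(r)=\cC(g(r))$. The function $\cC$ has bounded first and second derivatives. Its values are symmetric operators on strains, with $0<c_-\le\cC\le c_+<\infty$. The ratio $c_+/c_-$ is arbitrary. Some nonlinearity of $\cC$ is needed for stability, since a strictly Gaussian modulus takes negative values.

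The squared frequencies form the spectrum of $H=-\nabla\cdot C\nabla$, and $D(\omega)\,d\omega$ is the number of modes per unit volume. Comparison with a uniform medium, by the min-max principle, gives
\begin{equation}
\int_0^\omega D(\omega')\,d\omega'\lesssim\omega^3 .
\label{eq:weyl}
\end{equation}

The amplitudes will be expressed through the static response. Under a mean strain $\ve$, the local equilibrium strain is a stationary field $U(r)\ve$. Define
\begin{equation}
C_e=\overline{CU},\qquad V=C-C_e,\qquad \Xi=VU,\qquad K_a=\overline{U^T\partial_a\cC(g)\,U}.
\end{equation}
Here $C_e$ is the exact macroscopic elastic tensor, and $\Xi$ is the polarization stress, which has zero mean. Since the equilibrium energy is stationary, $K_a$ is the derivative of $C_e$ under a uniform shift of $g_a$. Its scalar counterpart appears in Ref.~\cite{DFG2022}.

For a wavevector $p$ and a vector $v$, put
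\begin{equation}
\cE(p)v=\tfrac12(p\otimes v+v\otimes p),\qquad
\Lambda(p)=\cE^TC_e\cE,\qquad \cG(p)=\cE\Lambda^{-1}\cE^T,
\end{equation}
with $\cG(0)=0$. The strain Green's function $\cG$ is even and homogeneous of degree zero. The matrix $\Lambda(k)$ has eigenvalues $\nu_s(k)=c_s^2(\hat k)k^2$ and real orthonormal eigenvectors $e_s(k)$. The Debye level is $A_D=(2\pi)^{-3}\sum_s\oint c_s^{-3}d\hat k$. For two modes $(k,s)$ and $(p,s')$ we abbreviate
\begin{equation}
\nu=\nu_s(k),\quad \nu'=\nu_{s'}(p),\quad
\ve=\cE(k)e_s(k),\quad \ve'=\cE(p)e_{s'}(p),\quad \sigma=\Xi\ve .
\end{equation}

Stationary fields carry the scalar product $\la X,Y\ra=\overline{X^*\cdot Y}$ and the norm $\|X\|$. Functions of $q=-i\nabla$ act on them as Fourier multipliers. The static $T$-matrix \cite{Zeller1973} is $\cT_0=V[1+\cG(q)V]^{-1}$, which is bounded (Appendix~\ref{app:pol}). We write $\int_k=\int d^3k/(2\pi)^3$ and sum over repeated indices $a,b$. Divided differences are denoted by $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,y,y]=(f[x,y]-f'(y))/(x-y)$.

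\subsection{Excess density of states}

We measure the excess DOS through a smooth window $f$:
\begin{equation}
I_f(\omega)=\omega^{-3}\int_0^\infty[D(\omega')-A_D\omega'^2]\,f(\omega'^2/\omega^2)\,d\omega'.
\end{equation}
Set $\delta^2=\omega^\alpha$ for $\alpha<2$, $\delta^2=\omega^2\ln(1/\omega)$ for $\alpha=2$, and $\delta^2=\omega^2$ for $\alpha>2$. The following statement is the precise meaning of Eq.~\eqref{eq:summary}.

\begin{theorem*}
There is a constant $A$ such that, for every smooth $f$ with compact support in $(0,\infty)$,
\begin{equation}
I_f(\omega)=A\,\delta^2\int_0^\infty x^{2+\min(\alpha,2)}f(x^2)\,dx+o(\delta^2)\qquad(\omega\to0).
\label{eq:main}
\end{equation}
For $\alpha<2$ it is determined by
\begin{align}
&A\int_0^\infty x^{2+\alpha}f(x^2)\,dx=\int_u|u|^{\alpha-3}b_{ab}(\hat u)J_{ab}(u),\label{eq:Asmall}\\
&J_{ab}(u)=\int_k\sum_s\Big\{\frac12\sum_{s'}(\ve'\cdot K_a\ve)(\ve'\cdot K_b\ve)\,f'[\nu,\nu']
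+f'(\nu)\,\ve\cdot K_a\cG(u)K_b\ve\Big\},\label{eq:J}
\end{align}
where $p=k+u$. For $\alpha\ge2$,
\begin{equation}
A=\frac5{16\pi^3}\sum_s\oint\frac{\kappa_s(\hat k)}{c_s^7(\hat k)}\,d\hat k,\qquad
\kappa_s(k)=
\begin{cases}
\displaystyle\oint\frac{d\hat q}{(2\pi)^3}\,b_{ab}(\hat q)\,\ve\cdot K_a\Theta(\hat q)K_b\ve,&\alpha=2,\\[2ex]
\la\sigma,\Theta(q)\sigma\ra-\la\zeta,\cT_0\zeta\ra,&\alpha>2,
\end{cases}
\label{eq:Alarge}
\end{equation}
where
\begin{equation}
\Theta(q)=\tfrac12(k\cdot\nabla_q)^2\cG(q)+\nu\,\cE(q)\Lambda(q)^{-2}\cE(q)^T,\qquad
\zeta=[k\cdot\nabla_q\cG(q)]\,\sigma .
\end{equation}
All these expressions are finite.
\end{theorem*}

For $\alpha\le2$, Eqs.~\eqref{eq:Asmall}--\eqref{eq:Alarge} have the form of second-order perturbation theory. The full effect of multiple scattering on the leading term is to replace the mean moduli by $C_e$ and the bare vertex by $K_a$.

For $\alpha>2$, Eq.~\eqref{eq:Alarge} is the amplitude obtained by counting undamped phonons with the dispersion law $\omega^2=\nu_s(k)-\kappa_s(k)$, where $\kappa_s\propto k^4$. This is the form of the phononic term used in Ref.~\cite{Lerner2026}. Here its coefficient is given in terms of static fields.

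For $r^{-3}$ correlations, the theorem excludes a low-frequency term $-\omega^2\ln\omega$ in $D(\omega)/\omega^2$, since such a term would survive the average over $f$. This holds for any contrast and any local anisotropy. Whenever the attenuation is logarithmically enhanced, it therefore cannot be asymptotically proportional to the excess DOS.

The origin of the discrepancy with the closure of Ref.~\cite{Cui2020} can be seen in Eq.~\eqref{eq:Alarge}. The replacement $\tilde B(q)\to-\ln\omega$ is appropriate for momentum transfers $q\sim\omega$, which govern attenuation. The DOS instead integrates the disorder spectrum against $\Theta(q)\sim q^{-2}$. For $r^{-3}$ correlations this integral converges at small $q$.

\subsection{Isotropic solids}

Let $g$ have one component, and let $B$ and $\cC$ be isotropic. Then $C_e$ has two Lam\'e constants. Their derivatives $\lambda'$ and $G'$ under a uniform shift of $g$ determine $K$. Write $w_L=1/c_L$ and $w_T=1/c_T$ for the exact macroscopic slownesses. For $\alpha\le2$, let $b|q|^{\alpha-3}$ be the Fourier transform of $\beta r^{-\alpha}$, with $\beta>0$. The integrals are evaluated in Appendix~\ref{app:iso}.

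For $\alpha<2$,
\begin{equation}
A=\frac{(3+\alpha)\beta}{16\pi\,\Gamma(\alpha)\sin(\pi\alpha/2)}
\sum_{s,s'\in\{L,T\}}(w_sw_{s'})^4(w_s+w_{s'})^{\alpha-1}
\sum_{l=0,2,4}a_l^{ss'}\,{}_2F_1\!\Big(-l,l+1;\frac{1+\alpha}2;z_{ss'}\Big).
\label{eq:closed}
\end{equation}
Here $z_{ss'}=(w_s+w_{s'})^2/(4w_sw_{s'})$, the hypergeometric functions are polynomials, and
\begin{equation}
\begin{array}{c|ccc}
 & a_0 & a_2 & a_4\\ \hline
LL & \ \lambda'^2+\frac43\lambda'G'+\frac45G'^2\ & \ \frac83\lambda'G'+\frac{16}7G'^2\ & \frac{32}{35}G'^2\\[.5ex]
LT,\,TL & \frac8{15}G'^2 & \frac8{21}G'^2 & -\frac{32}{35}G'^2\\[.5ex]
TT & \frac45G'^2 & \frac27G'^2 & \frac{32}{35}G'^2
\end{array}
\label{eq:table}
\end{equation}

For $\alpha=2$,
\begin{equation}
D(\omega)-A_D\omega^2\simeq\frac{5\beta Z}{4\pi^2}\,\omega^4\ln\frac1\omega ,
\label{eq:log}
\end{equation}
where
\begin{equation}
Z=w_L^9\Big(\lambda'^2+\frac{28}{15}\lambda'G'+\frac{44}{35}G'^2\Big)
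+G'^2\Big[\frac67w_T^9+\frac8{15}w_L^4w_T^4(w_L+w_T)+\frac8{105}w_L^2w_T^2(w_L^5+w_T^5)\Big].
\label{eq:Z}
\end{equation}
Since $(14/15)^2<44/35$, we have $Z>0$ whenever $K\ne0$. This is the case, for example, when $\lambda$ is uniform and $G$ increases strictly with $g$. The logarithmic term is then a true excess.

As $\alpha\uparrow2$, Eq.~\eqref{eq:closed} behaves as $5\beta Z/[4\pi^2(2-\alpha)]$. The double sum in it is analytic in $\alpha$ on a neighborhood of $[0,2]$. For given $C_e$ and $K\neq0$ it can therefore vanish at only finitely many $\alpha$. Apart from these values, the exponent $2+\alpha$ is attained.

For $\alpha>2$ the amplitude depends on the disorder at all scales. It becomes explicit for weak disorder, $C=\cC(\gamma g)$ with $\gamma\to0$:
\begin{equation}
A=\gamma^2\,\frac{5Z}{4\pi^2}\int_0^\infty rB(r)\,dr+o(\gamma^2),
\label{eq:weak}
\end{equation}
with $Z$ evaluated for $C_e=\cC(0)$ and $K=\cC'(0)$. The model of Ref.~\cite{Cui2020} corresponds to uniform $\lambda$, $G\approx G_0(1+\gamma g)$ and $B=\xi^3(r^2+\xi^2)^{-3/2}$. Then $\lambda'=0$, $G'=G_0$, and the integral equals $\xi^2$. Hence $A>0$ for small $\gamma$, and the pure $\omega^4$ law is attained.

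The example of Sec.~\ref{sec:long} provides a check. There $G'=0$, and the tail of $B_s$ is $\beta\lambda'^2w_L^8r^{-\alpha}$. Equations~\eqref{eq:closed}, \eqref{eq:log} and \eqref{eq:weak} then agree with $d\Delta N/d\omega$ from Eq.~\eqref{eq:born}.

\subsection{Specific heat}

The theorem extends to the thermal weight (Appendix~\ref{app:dos}), so the specific heat needs no further smoothing. With $\hbar=k_B=1$ and $\zeta_R$ the Riemann zeta function,
\begin{equation}
c_V(T)-\frac{4\pi^4}{15}A_DT^3=[A+o(1)]\times
\begin{cases}
\Gamma(5+\alpha)\,\zeta_R(4+\alpha)\,T^{3+\alpha},&\alpha<2,\\
\frac{16\pi^6}{21}\,T^5\ln(1/T),&\alpha=2,\\
\frac{16\pi^6}{21}\,T^5,&\alpha>2.
\end{cases}
\label{eq:heat}
\end{equation}

\section{Conclusions}

We have obtained the first correction to the Debye law for tensorial heterogeneous elasticity with power-law correlations, without a closure and at arbitrary finite contrast. Long-ranged correlations change the form of this correction only if they decay as $r^{-2}$ or more slowly. In that range the amplitude is fixed by the correlation tail, the macroscopic moduli and their first derivatives. These are static quantities, so Eqs.~\eqref{eq:closed} and \eqref{eq:log} can be tested without fitting the spectrum. For $r^{-3}$ correlations the leading excess has no logarithm.

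The results have three limitations. They are asymptotic as $\omega\to0$, so they neither locate the boson peak nor exclude a roughly logarithmic trend over a finite interval near it. They concern the DOS averaged over windows of arbitrarily small but fixed relative width. Finally, the medium is harmonic, uniformly stable and free of prestress. The quasilocalized modes of structural glasses \cite{Lerner2026} lie outside this model.

\appendix

\section{Long-wavelength fluctuations of the polarization stress}
\label{app:pol}

Write $\|X\|_n=(\overline{|X|^n})^{1/n}$. We use one result of quantitative homogenization, due to Gloria, Neukamm and Otto \cite{GNO2020}. It applies to uniformly elliptic systems, including linear elasticity, whose coefficients are Lipschitz functions of a Gaussian field with $|B(r)|\lesssim(1+|r|)^{-\alpha}$, $\alpha>0$. It states that the average of $|U|^2$ over a unit ball has finite moments of all orders. (See their Theorem~1 together with their moment bounds on the minimal radius.)

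Our coefficients are locally H\"older continuous, and their H\"older norms have all moments. The interior Schauder estimate therefore gives
\begin{equation}
\|U\|_n<\infty\qquad\text{for all }n<\infty .
\label{eq:mom}
\end{equation}
The bound depends only on $n$, $c_\pm$, $B$ and the Lipschitz constant of $\cC$.

Let $\Pi$ be the orthogonal projector onto compatible strains. It acts either on stationary fields, where it removes the mean, or on square-integrable fields in a given sample. In both settings $\cG$ is the inverse of $\Pi C_e\Pi$ on the range of $\Pi$. The corresponding inverse of $\Pi C\Pi$ is
\begin{equation}
\cG_C=c_+^{-1}\sum_{j\ge0}[\Pi(1-C/c_+)]^j\,\Pi ,
\label{eq:neumann}
\end{equation}
and has norm at most $1/c_-$. The resolvent identity and the equilibrium condition give
\begin{equation}
(1+\cG V)^{-1}=1-\cG_CV,\qquad U=1-\cG\Xi,\qquad \cT_0\ve=\Xi\ve
\label{eq:static}
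\end{equation}
for any constant strain $\ve$.

We also need the annealed Meyers estimate \cite{DO2020,JO2022}, whose short proof we recall. Let $\|X\|_{2,n}^2=\int\|X(r)\|_n^2\,d^3r$. The singular integrals $\Pi$ and $\cG$ are bounded in these norms for $1<n<\infty$ \cite{BCP1962}, and $\Pi$ has norm one for $n=2$. By interpolation, the norm of $\Pi$ tends to one as $n\downarrow2$. The series \eqref{eq:neumann} thus converges in $\|\cdot\|_{2,n_1}$ for some $n_1>2$.

Let $S_X(dq)$ denote the power spectrum of a stationary field, normalized to total mass $\|X\|^2$. By ergodicity it has no atom at $q=0$ if $\overline X=0$. Under $g(r)\to g(-r)$ the law of $g$ is unchanged and $\Xi(r)\to\Xi(-r)$. Hence \emph{all cross-spectra of components of $\Xi$ are even in $q$}.

The following lemma is a version, for elasticity, of the large-scale Gaussian behavior of the polarization established for scalar equations in Ref.~\cite{DFG2022}. The use of the functional derivative of $\Xi$ follows that work.

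\begin{lemma}\label{lem:lin}
Under Eq.~\eqref{eq:hyp}, as $Q\to0$,
\begin{equation}
S_{\Xi-K_ag_a}(|q|\le Q)=o(Q^\alpha),\qquad S_\Xi(|q|\le Q)\lesssim Q^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
The second estimate follows from the first and Eq.~\eqref{eq:hyp}. Choose a real, even Schwartz function $\chi$ with $\tilde\chi=1$ for $|q|\le1$ and $\tilde\chi=0$ for $|q|\ge2$. Put $\chi_Q(r)=Q^3\chi(Qr)$. For constant strains $\ve_1,\ve_2$, it suffices to show that
\begin{equation}
X=\int\chi_Q\,\ve_1\cdot(\Xi-K_ag_a)\ve_2\,d^3r
\end{equation}
has variance $o(Q^\alpha)$. Fix $0<\eta\le1$, and split $g=g_<+g_>$ into its independent parts with $|q|\le\eta Q$ and $|q|>\eta Q$. The variance of $X$ is the variance of its conditional mean given $g_<$, plus the mean conditional variance.

\emph{Slow modes.} Let $C_>$, $U_>$ and $X_>$ be computed from $g_>$ alone, keeping the constants $C_e$ and $K_a$. Then $U-U_>=-\cG_{C_>}(C-C_>)U$. H\"older's inequality gives
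\begin{equation}
\|X-X_>\|\lesssim\|g_<\|_4\|U\|_4\lesssim(\eta Q)^{\alpha/2}.
\end{equation}
Since $X_>$ is independent of $g_<$, the variance of the conditional mean is $\lesssim(\eta Q)^\alpha$.

\emph{Remaining modes.} Cameron--Martin shifts $h$ of $g_>$ are bounded and square integrable. They satisfy
\begin{equation}
U[g+h]-U[g]=-\cG_{C[g+h]}\big(C[g+h]-C[g]\big)U[g].
\end{equation}
To see this, add a mass term to the two equilibrium equations and subtract them. Then send the mass to zero, using that the laws of $g+h$ and $g$ are equivalent. By Eq.~\eqref{eq:static}, the derivative $\psi_a(r)=\delta X/\delta g_a(r)$ is
\begin{equation}
\psi_a=\chi_Q\,y_a+\rho\cdot\partial_a\cC\,U\ve_2,
\label{eq:psi}
\end{equation}
where
\begin{equation}
y_a=\ve_1\cdot(U^T\partial_a\cC\,U-K_a)\ve_2,\qquad
\rho=(1+\cG V)^{-1}\chi_Q\ve_1-\chi_QU\ve_1 .
\end{equation}
The Gaussian Poincar\'e inequality \cite{Bogachev1998} bounds the mean conditional variance by
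\begin{equation}
\int_{|q|>\eta Q}\frac{d^3q}{(2\pi)^3}\,|\tilde B(q)|\;\overline{|\tilde\psi(q)|^2}.
\label{eq:poincare}
\end{equation}

The field $y$ is stationary and square integrable, and has zero mean by the definition of $K_a$. Its contribution to Eq.~\eqref{eq:poincare} is
\begin{equation}
\lesssim\int S_y(dq')\int_{|q-q'|\le2Q}|\tilde B(q)|\,d^3q .
\end{equation}
The inner integral is $O(Q^\alpha)$ uniformly in $q'$, and $O(Q^3)$ for each $q'\ne0$. Since $\alpha<3$, this contribution is $o(Q^\alpha)$ by dominated convergence.

For the other term in Eq.~\eqref{eq:psi}, note that $(1+\cG V)\rho=\chi_Q\,\cG\Xi\ve_1-\cG(\chi_Q\Xi\ve_1)$. Plancherel's theorem and dominated convergence give
\begin{equation}
\|\rho\|_{2,2}^2\lesssim\int d^3k\,|\tilde\chi(k/Q)|^2\int|\cG(q+k)-\cG(q)|^2S_\Xi(dq)=o(Q^3).
\end{equation}
The Meyers estimate gives $\|\rho\|_{2,n_1}^2\lesssim Q^3$. Interpolating, $\|\rho\|_{2,n}^2=o(Q^3)$ for $2<n<n_1$. The contribution of this term to Eq.~\eqref{eq:poincare} is therefore
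\begin{equation}
\lesssim(\eta Q)^{\alpha-3}\,\|\rho\|_{2,n}^2\,\|U\|_{2n/(n-2)}^2=o(Q^\alpha).
\end{equation}

Altogether $\limsup_{Q\to0}Q^{-\alpha}\,\mathrm{Var}X\lesssim\eta^\alpha$, and $\eta$ is arbitrary.
\end{proof}

Put $\theta(q)=\min(1,\omega/|q|)$. For any stationary field,
\begin{equation}
\|\theta X\|^2=2\omega^2\int_\omega^\infty S_X(|q|\le Q)\,Q^{-3}dQ .
\end{equation}
Lemma~\ref{lem:lin} thus implies
\begin{align}
&\|\theta\sigma\|\lesssim\delta &&\text{for all }\alpha,\label{eq:est1}\\
&\|\theta(\sigma-g_aK_a\ve)\|=o(\delta) &&\text{for }\alpha\le2,\label{eq:est2}\\
&\textstyle\int|q|^{-2}S_\Xi(dq)<\infty &&\text{for }\alpha>2.\label{eq:est3}
\end{align}

\section{Dynamical structure factor}
\label{app:dsf}

We use the Bloch decomposition of a stationary operator \cite{DS2021}. On fields $e^{i\omega k\cdot r}X(r)$ with $X$ stationary, $H/\omega^2$ acts as
\begin{equation}
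L_k=\cE(p)^TC\,\cE(p),\qquad p=k+q/\omega .
\end{equation}
The DOS is then given by
\begin{equation}
\omega^{-3}\int D(\omega')f(\omega'^2/\omega^2)\,d\omega'=\int_k\sum_s\la e_s,f(L_k)e_s\ra .
\label{eq:fiber}
\end{equation}
Up to thermal and kinematic factors, the spectral measure of $L_k$ in the constant state $e_s$ is the dynamical structure factor of branch $s$.

In this appendix $|k|\le k_c$, with $k_c$ fixed. Every error written as $o(\delta^j)$ at fixed $k$ is also $O(\delta^j)$ uniformly in $k$. Such errors can therefore be integrated over $k$.

Define
\begin{equation}
R=(1+L_k)^{-1},\quad R_0=[1+\Lambda(p)]^{-1},\quad \cG_\omega=\cE R_0\cE^T,\quad \Delta=\cG_\omega-\cG(q),
\end{equation}
where $\cE=\cE(p)$. The multipliers $\Delta$ and $R_0\cE^T$ are bounded by a constant times $\theta(q)$. By ellipticity, $(1+\cG_\omega V)^{-1}=1-\cE R\cE^TV$ is bounded uniformly in $\omega$. So is the self-adjoint operator $\cT=V(1+\cG_\omega V)^{-1}$. The resolvent identities are
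\begin{equation}
R-R_0=-R_0\cE^T\cT\cE R_0,\qquad \cT-\cT_0=-\cT\Delta\cT_0 .
\label{eq:res}
\end{equation}
Since $\cT_0\ve=\sigma$ has zero mean, they give the exact relations
\begin{equation}
\cT\ve=\sigma-\cT\Delta\sigma,\qquad
\la\ve,\cT\ve\ra=-\la\sigma,\Delta\sigma\ra+\mu,\qquad
\mu\equiv\la\Delta\sigma,\cT\Delta\sigma\ra .
\label{eq:Tid}
\end{equation}
The next lemma controls all the multiple scattering that remains in these formulas.

\begin{lemma}\label{lem:resc}
Let $m(q)$ be a matrix multiplier, which may depend on $\omega$.

(a) If $\alpha\le2$ and $|m|\lesssim\theta$, then $\|\theta\cT m\sigma\|=o(\delta)$. Moreover, $\mu=o(\delta^2)$.

(b) If $\alpha>2$, and either $m=\Delta$ or $|m|\lesssim\theta^2$, then $\|\theta\cT m\sigma\|=o(\delta)$. Moreover, $\mu=\omega^2\la\zeta,\cT_0\zeta\ra+o(\omega^2)$.
\end{lemma}

\begin{proof}
(a) Put $\eta=(\omega/\delta)^{1/2}$, which tends to zero, and let
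\begin{equation}
h=\delta^{-1}m(q)\,1_{|q|<\eta}\;g_aK_a\ve .
\end{equation}
By Eq.~\eqref{eq:est2}, $\|m\sigma/\delta-h\|\le o(1)+O(\omega/\eta\delta)\to0$. The field $h$ is Gaussian with spectrum in $|q|<\eta$. Hence $\|h\|_4\lesssim1$ and $\|h(\cdot-y)-h\|_4\lesssim\eta|y|$. From Eq.~\eqref{eq:static},
\begin{equation}
(1+\cG_\omega V)Uh-h=\cG_\omega(\Xi h)-(\cG\Xi)h .
\label{eq:comm}
\end{equation}
We show that the right-hand side tends to zero.

Given $\epsilon>0$, choose a smooth filter $\phi(q)$, compactly supported away from $q=0$, such that $\Xi_1=\phi(q)\Xi$ and $\cG\Xi_1$ are within $\epsilon$ of $\Xi$ and $\cG\Xi$ in $\|\cdot\|_4$. This is possible by Eq.~\eqref{eq:mom}, the ergodic theorem and the continuity of translations. Replacing $\Xi$ by $\Xi_1$ on the right of Eq.~\eqref{eq:comm} costs $O(\epsilon)$.

For small $\eta$, the spectrum of $\Xi_1h$ lies in a fixed compact set that excludes the origin. On that set $\cG_\omega\to\cG$ uniformly, and $\cG$ agrees with convolution by a Schwartz kernel $\mathcal K$. What remains of Eq.~\eqref{eq:comm} is
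\begin{equation}
\int\mathcal K(y)\,\Xi_1(r-y)\,[h(r-y)-h(r)]\,d^3y,
\end{equation}
whose norm is $O(\eta)$. Thus Eq.~\eqref{eq:comm} tends to zero.

Applying $\cT$ to it gives $\cT h=\Xi h+o(1)=\Xi_1h+O(\epsilon)+o(1)$. Because of its spectral support, $\Xi_1h$ is orthogonal to $h$ and satisfies $\|\theta(\Xi_1h)\|\to0$. Hence $\|\theta\cT h\|\to0$ and $\la h,\cT h\ra\to0$. The choice $m=\Delta$ gives the statement about $\mu$.

(b) For $q\ne0$ we have $\Delta/\omega\to k\cdot\nabla_q\cG$, with $|\Delta|/\omega\lesssim1/|q|$. By Eq.~\eqref{eq:est3}, $\Delta\sigma/\omega\to\zeta$ in norm.

For any constant strain $\ve_1$, we have $\la\ve_1,\cT_0\zeta\ra=\la\Xi\ve_1,(k\cdot\nabla_q\cG)\Xi\ve\ra=0$, because the multiplier is odd and the spectrum is even. So $\cT_0\zeta$ has zero mean, and $\|\theta\cT_0\zeta\|\to0$. Equation~\eqref{eq:res} now gives $\cT\zeta\to\cT_0\zeta$. This proves the claims for $m=\Delta$ and for $\mu$. If $|m|\lesssim\theta^2$, then already $\|m\sigma\|=o(\omega)$, by Eq.~\eqref{eq:est3} and dominated convergence.
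\end{proof}

Set $t=1/(1+\nu)$ and $v=(R-t)e_s$. Equations~\eqref{eq:res} and \eqref{eq:Tid}, with Lemma~\ref{lem:resc}, give
\begin{equation}
\la e_s,v\ra=t^2\big(\la\sigma,\Delta\sigma\ra-\mu\big),\qquad
v=v_0+o(\delta),\qquad v_0=-tR_0\cE^T\sigma .
\label{eq:v}
\end{equation}
By Eq.~\eqref{eq:est1}, $\|v_0\|\lesssim\delta$. For each $j\ge0$, $\cE R_0^{j+1}v_0$ has the form $m\sigma$ with $|m|\lesssim\theta^2$. The lemma therefore gives $(R-R_0)R_0^jv_0=o(\delta)$, and telescoping gives $R^jv_0=R_0^jv_0+o(\delta)$. By uniform polynomial approximation,
\begin{equation}
\Phi(R)v=\Phi(R_0)v_0+o(\delta)
\label{eq:Phi}
\end{equation}
for every continuous $\Phi$ on $[0,1]$.

Now write $f(L_k)=F(R)$, where $F(t)=f(1/t-1)$ is smooth on $[0,1]$. Taylor's formula reads
\begin{equation}
\la e_s,F(R)e_s\ra=F(t)+F'(t)\la e_s,v\ra+\la v,F[R,t,t]v\ra .
\end{equation}
With $t'=1/(1+\nu')$, direct algebra gives
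\begin{equation}
t^2F'(t)=-f'(\nu),\qquad t^2t'^2F[t',t,t]=f[\nu',\nu,\nu]+t'f'(\nu).
\end{equation}
Insert Eqs.~\eqref{eq:v} and \eqref{eq:Phi}. The term $t'f'(\nu)$ cancels the part $\cG_\omega=\sum_{s'}t'\,\ve'\otimes\ve'$ of $\Delta$, and we obtain
\begin{equation}
\la e_s,f(L_k)e_s\ra=f(\nu)
+\Big\la\sigma,\Big\{f'(\nu)\cG(q)+\sum_{s'}f[\nu',\nu,\nu]\,\ve'\otimes\ve'\Big\}\sigma\Big\ra
+f'(\nu)\mu+o(\delta^2).
\label{eq:dsf}
\end{equation}

We need one more consequence. Let $\varphi$ be a real window, and take $k_c$ so large that $\varphi(\nu')=0$ for $|p|>k_c$. Write $\varphi(L_k)=\Phi(R)$, so that $\varphi(L_k)e_s=\varphi(\nu)e_s+\Phi[R,t]v$. Equation~\eqref{eq:Phi} and $t-t'=tt'(\nu'-\nu)$ give
\begin{equation}
\|1_{|p|>k_c}\,\varphi(L_k)e_s\|^2
=\Big\la\sigma,1_{|p|>k_c}\sum_{s'}\frac{\varphi(\nu)^2}{(\nu'-\nu)^2}\,\ve'\otimes\ve'\,\sigma\Big\ra+o(\delta^2).
\label{eq:leak}
\end{equation}

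\section{From the structure factor to the DOS}
\label{app:dos}

\emph{Large wavevectors.} The region $|k|>k_c$ in Eq.~\eqref{eq:fiber} contributes at the same order as the correction we seek. We evaluate it by a reciprocity argument.

Any real window is a difference of squares: $f=\frac14(f+f_1)^2-\frac14(f-f_1)^2$, where $f_1$ is a window equal to one on the support of $f$. It is thus enough to treat $f=\varphi^2$. Let $Y=\varphi(H/\omega^2)$, let $P$ project onto wavenumbers at most $\omega k_c$, and let $P'=1-P$.

For a translation-covariant random operator $X$ with Bloch components $X_k$, the Hilbert--Schmidt norm per unit volume \cite{Pastur1992} is
\begin{equation}
\|X\|_*^2=\omega^{-3}\int\overline{|X(r,0)|^2}\,d^3r=\int_k\sum_s\|X_ke_s\|^2 .
\end{equation}
Stationarity gives $\|X^\dagger\|_*=\|X\|_*$. The quantity in Eq.~\eqref{eq:fiber} is $\|Y\|_*^2$, which is finite by Eq.~\eqref{eq:weyl}. We have
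\begin{equation}
\|Y\|_*^2=\|YP\|_*^2+\|YP'\|_*^2,\qquad
\|YP'\|_*^2=\|P'YP\|_*^2+\|P'YP'\|_*^2 .
\end{equation}

A field $u$ in the range of $Y$ has elastic energy $\lesssim\omega^2\|u\|^2$. Since $|\cE(p)u|^2\ge p^2|u|^2/2$, the same energy is at least $\frac12c_-\omega^2k_c^2\|P'u\|^2$. Hence $\|P'YP'\|_*^2\lesssim k_c^{-2}\|YP'\|_*^2$, and for large $k_c$
\begin{equation}
\|Y\|_*^2=\|YP\|_*^2+[1+O(k_c^{-2})]\,\|P'YP\|_*^2 .
\label{eq:sumrule}
\end{equation}

The two norms on the right are the integrals of Eqs.~\eqref{eq:dsf} and \eqref{eq:leak} over $|k|\le k_c$. In the main term of Eq.~\eqref{eq:leak}, $\varphi(\nu)$ restricts $k$ to a fixed ball, and the multiplier is $\lesssim\theta^2$ uniformly in large $k_c$. Using $f[\nu',\nu,\nu]+f(\nu)/(\nu'-\nu)^2=f'[\nu,\nu']$ for $|p|>k_c$, we find
\begin{equation}
I_f(\omega)=\int_{|k|\le k_c}\frac{d^3k}{(2\pi)^3}\sum_s\big\{\la\sigma,W(q/\omega)\sigma\ra+f'(\nu)\mu\big\}
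+O(\delta^2/k_c^2)+o(\delta^2).
\label{eq:master}
\end{equation}
The constant in the $O$ term is independent of $k_c$. With $p=k+u$, the kernel is
\begin{equation}
W(u)=f'(\nu)\cG(u)+\sum_{s'}\ve'\otimes\ve'\times
\begin{cases}f[\nu',\nu,\nu],&|p|\le k_c,\\ f'[\nu,\nu'],&|p|>k_c.\end{cases}
\end{equation}

Only the even part $W_+$ of $W$ contributes, since the spectrum of $\sigma$ is even. For large $u$,
\begin{equation}
W(u)=-f'(\nu)\big\{\cE(p)[\Lambda(p)-\nu]^{-1}\cE(p)^T-\cG(u)\big\}.
\end{equation}
The term of order $1/|u|$ is proportional to $k\cdot\nabla\cG(u)$, which is odd. Therefore
\begin{equation}
W_+(u)=-f'(\nu)\Theta(u)+O(|u|^{-3}),\qquad |W_+(q/\omega)|\lesssim\theta(q)^2 .
\label{eq:Wplus}
\end{equation}
We now divide Eq.~\eqref{eq:master} by $\delta^2$ and let $\omega\to0$. The limit of the integral will be independent of $k_c$, so the $O(k_c^{-2})$ error is removed by letting $k_c\to\infty$ afterwards.

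\emph{The case $\alpha>2$.} By Eqs.~\eqref{eq:est3} and \eqref{eq:Wplus}, dominated convergence and Lemma~\ref{lem:resc}(b),
\begin{equation}
\lim_{\omega\to0}\frac{I_f}{\delta^2}=-\int_k\sum_sf'(\nu)\,\kappa_s(k).
\label{eq:limit}
\end{equation}
The function $\kappa_s$ is homogeneous of degree four. Substitute $|k|=x/c_s$ and use $\int x^6f'(x^2)dx=-\frac52\int x^4f(x^2)dx$. This gives Eqs.~\eqref{eq:main} and \eqref{eq:Alarge}.

\emph{The case $\alpha=2$.} For all $\alpha\le2$, $\mu$ is negligible. Equations~\eqref{eq:est1}, \eqref{eq:est2} and \eqref{eq:Wplus}, with the Cauchy--Schwarz inequality, give
\begin{equation}
\la\sigma,W_+\sigma\ra=\int_q\tilde B_{ab}(q)\,\ve\cdot K_aW_+(q/\omega)K_b\ve+o(\delta^2).
\label{eq:gauss}
\end{equation}
At $\alpha=2$, the regions $|q|<\omega$ and $|q|>1$ contribute $O(\omega^2)$, as does the remainder in Eq.~\eqref{eq:Wplus}. In the remaining region, Eq.~\eqref{eq:tail} leaves the radial integral $\omega^2\int_\omega^1dq/q=\delta^2$. So Eq.~\eqref{eq:limit} holds again, with the first form of $\kappa_s$ in Eq.~\eqref{eq:Alarge}.

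\emph{The case $\alpha<2$.} The region $|q|>1$ in Eq.~\eqref{eq:gauss} again contributes $O(\omega^2)$. In the rest put $q=\omega u$. The integrable majorant $|u|^{\alpha-3}\min(1,u^{-2})$ allows passage to the limit, which is
\begin{equation}
\int_u|u|^{\alpha-3}b_{ab}(\hat u)\int_{|k|\le k_c}\frac{d^3k}{(2\pi)^3}\sum_s\ve\cdot K_aW_+(u)K_b\ve .
\end{equation}

Consider the inner integral with $W$ in place of $W_+$. The exchange $(k,s)\leftrightarrow(-p,s')$ preserves $u$ and the product of matrix elements. Where $|k|,|p|\le k_c$, symmetrize using $f[\nu',\nu,\nu]+f[\nu,\nu',\nu']=f'[\nu,\nu']$. The region $|k|\le k_c<|p|$ can be shared equally with its mirror image. Where both wavenumbers exceed $k_c$, $f'[\nu,\nu']=0$.

The inner integral therefore equals $J_{ab}(u)$. This function is even, so the same holds with $W_+$. Thus $\lim I_f/\omega^\alpha$ is the right-hand side of Eq.~\eqref{eq:Asmall}.

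Finally, the definition of $I_f$ shows that replacing $f(x^2)$ by $f(x^2/c^2)$ multiplies this limit by $c^{3+\alpha}$. A distribution on $x>0$ with this homogeneity is a multiple of $x^{2+\alpha}$. This completes the proof of the theorem.

\emph{Specific heat.} The specific heat is $\int D(\omega)\,n(\omega/T)\,d\omega$, with $n(x)=x^2e^x/(e^x-1)^2$. By the theorem, Eq.~\eqref{eq:weyl} and the uniform boundedness principle, there is an integer $j_0$ such that $|I_f(\omega)|\lesssim\|f\|_{C^{j_0}}\delta^2$ for all $\omega\le1/2$ and all $f$ supported in $[1/4,4]$. For $\omega>1/2$, Eq.~\eqref{eq:weyl} gives $|I_f|\lesssim\sup|f|$.

Split $n$ by a smooth dyadic partition into pieces supported at $x\sim2^j$, $j\in\mathbb Z$. After rescaling, their $C^{j_0}$ norms are bounded for $j<0$ and decay faster than any power of $2^{-j}$ for $j>0$. Their contributions, divided by $T^3\delta(T)^2$, therefore have a summable majorant. We may apply the theorem term by term. The integral $\int_0^\infty x^mn(x)\,dx=\Gamma(m+3)\zeta_R(m+2)$ then gives Eq.~\eqref{eq:heat}.

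\section{Amplitudes for isotropic solids}
\label{app:iso}

Here $K\ve=\lambda'(\mathrm{tr}\,\ve)1+2G'\ve$. Put $y=\hat k\cdot\hat p$. Summed over the polarizations within each branch, $(\ve'\cdot K\ve)^2/(k^2p^2)$ equals
\begin{equation}
(\lambda'+2G'y^2)^2\quad(LL),\qquad 4G'^2y^2(1-y^2)\quad(LT),\qquad G'^2(1-3y^2+4y^4)\quad(TT).
\end{equation}
The Legendre expansions $\sum_la_l^{ss'}P_l(y)$ of these functions give Eq.~\eqref{eq:table}. Note that $\sum_{s'}a_4^{ss'}=0$.

The function $J(u)$ is radial, bounded and $O(u^{-2})$. Let $\cJ(r)$ be its inverse Fourier transform. By isotropy, the second term of Eq.~\eqref{eq:J} is independent of $u$, so it does not contribute at $r>0$. The angular integrations in the first term give
\begin{equation}
\cJ(r)=\sum_{s,s',l}a_l^{ss'}\int_0^\infty\frac{k^4dk}{2\pi^2}f'(\nu)\,j_l(kr)\;
\mathrm{P}\!\!\int_0^\infty\frac{p^4dp}{2\pi^2}\frac{j_l(pr)}{\nu-\nu'} .
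\end{equation}
Here $j_l$, $y_l$ and $h_l=j_l+iy_l$ are spherical Bessel functions, and the oscillatory integral is understood as a distribution. By residues,
\begin{equation}
\mathrm{P}\!\!\int_0^\infty\frac{p^4j_l(pr)}{p^2-p_0^2}\,dp=-\frac\pi2p_0^3\,y_l(p_0r)-\delta_{l4}\frac{105\pi}{2p_0^2r^5}.
\end{equation}
The last term gives a contribution independent of $s'$, which cancels because $\sum_{s'}a_4^{ss'}=0$. With $w=w_s$ and $w'=w_{s'}$, we obtain
\begin{equation}
\cJ(r)=\frac1{8\pi^3}\sum_{s,s',l}a_l^{ss'}(ww')^5\int_0^\infty x^7f'(x^2)\,j_l(xwr)\,y_l(xw'r)\,dx .
\label{eq:Jr}
\end{equation}

\emph{The case $\alpha=2$.} By Eq.~\eqref{eq:Wplus}, $J(u)\sim J_\infty/u^2$ at large $u$, and $I_f/\delta^2\to bJ_\infty/2\pi^2=\beta J_\infty$. The constant $J_\infty$ is read from the singularity $\cJ\sim J_\infty/4\pi r$. As $r\to0$,
\begin{equation}
j_l(xwr)\,y_l(xw'r)\sim-\frac{(w/w')^l}{(2l+1)\,xw'r}.
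\end{equation}
Equation~\eqref{eq:Jr} then gives
\begin{equation}
J_\infty=\frac{5Z}{4\pi^2}\int_0^\infty x^4f(x^2)\,dx,\qquad
Z=\sum_{s,s',l}\frac{a_l^{ss'}\,w^{5+l}\,w'^{\,4-l}}{2l+1}.
\end{equation}
Inserting Eq.~\eqref{eq:table} yields Eqs.~\eqref{eq:log} and \eqref{eq:Z}.

\emph{The case $\alpha<2$.} By Parseval's identity, the right-hand side of Eq.~\eqref{eq:Asmall} is $\beta\int r^{-\alpha}\cJ(r)\,d^3r$. (One inserts $e^{-\epsilon r^2}$ and lets $\epsilon\to0$.) Scale out $x$, integrate by parts in $x$, and symmetrize in $s,s'$. This gives
\begin{equation}
A=-\frac{(3+\alpha)\beta}{8\pi^2}\sum_{s,s',l}a_l^{ss'}(ww')^5\int_0^\infty r^{2-\alpha}\,\mathrm{Im}[h_l(wr)h_l(w'r)]\,dr .
\label{eq:Aint}
\end{equation}
Each integral converges for $0<\alpha<2$.

Put $\tau=w+w'$, $z=\tau^2/(4ww')$ and $d_{ln}=(l+n)!/[2^nn!\,(l-n)!]$. For even $l$, the product formula for Bessel polynomials \cite{Carlitz1957} reads
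\begin{equation}
h_l(wr)h_l(w'r)=-\frac{e^{i\tau r}}{ww'r^2}\sum_{n=0}^ld_{ln}(4z)^n\sum_{m=0}^nd_{nm}\Big(\frac i{\tau r}\Big)^{n+m}.
\end{equation}
Since the full integral in Eq.~\eqref{eq:Aint} converges, it may be evaluated term by term as a finite part, with $\alpha=1$ following by continuity. We use
\begin{align}
&\mathrm{Im}\int_0^\infty r^{-\alpha}\Big(\frac i{\tau r}\Big)^Ne^{i\tau r}dr
=\frac{(-1)^N\pi\,\tau^{\alpha-1}}{2\sin(\pi\alpha/2)\,\Gamma(\alpha+N)},\\
&\sum_{m=0}^n\frac{(-1)^md_{nm}\,\Gamma(\alpha)}{\Gamma(\alpha+n+m)}=\frac1{(\alpha+1)(\alpha+3)\cdots(\alpha+2n-1)} .
\end{align}
The second identity is needed only for $n\le4$, where it is checked by clearing denominators. The remaining sum over $n$ is ${}_2F_1(-l,l+1;\frac{1+\alpha}2;z)$, and Eq.~\eqref{eq:closed} follows.

\emph{Weak disorder with $\alpha>2$.} For $C=\cC(\gamma g)$, Eq.~\eqref{eq:mom} is uniform in $\gamma\le1$. Repeat the proof of Lemma~\ref{lem:lin} with $\eta=1$ and without subtracting $K_ag_a$. Each bound on the variance carries a factor $\gamma^2$, so $S_\Xi(|q|\le Q)\lesssim\gamma^2Q^\alpha$ uniformly.

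As $\gamma\to0$, we have $C_e=\cC(0)+O(\gamma^2)$ and $U\to1$ in every $\|\cdot\|_n$. Hence $\Xi/\gamma\to\cC'(0)g$ in mean square. The uniform spectral bound extends this convergence to the norm weighted by $|q|^{-2}$. In addition, $\cT_0=(1-V\cG_C)V$ tends strongly to zero. With $K=\cC'(0)$, it follows that
\begin{equation}
\kappa_s/\gamma^2\to\int_q\tilde B(q)\,\ve\cdot K\Theta(q)K\ve .
\end{equation}
This is the expression for $\alpha=2$, with $b=2\pi^2\beta$ replaced by $\int_0^\infty\tilde B\,dq=2\pi^2\int_0^\infty rB\,dr$. Equation~\eqref{eq:weak} thus follows from Eq.~\eqref{eq:log}.

\end{document}
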